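\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\GQ}{\sG_{\Qp}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
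\newcommand{\OL}{\mathrm{O}_L}
\newcommand{\czG}{\check G}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\pM}{{}^{p}\mathrm{M}}
\newcommand{\Het}{\mathrm{H}^1_{\textup{\'et}}}
\newcommand{\Hpet}{\mathrm{H}_{\textup{p\'et}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Rps}{R^{\mathrm{ps}}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\wSt}{\widetilde{\mathrm{St}}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title[A short proof of the factorisation theorem]{A short proof of the factorisation of the cohomology of $p$-adic local systems on Drinfeld's half-plane}
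\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vanhaecke has factorised, over Kisin rings, the first \'etale cohomology group of Drinfeld's tower with coefficients in the symmetric algebra of the universal local system. We give a shorter proof, which treats special and cuspidal types together. The study of the unitary completions of the Steinberg representation is replaced by a bound on a tangent space. The Kisin rings are shown to be principal, over a large enough coefficient field, by a Newton polygon argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $p>3$ be a prime, $\GQ=\Gal(\Qpbar/\Qp)$, $G=\GL_2(\Qp)$, and let $\czG$ be the multiplicative group of the quaternion division algebra $\mathrm D$ over $\Qp$. Write $C$ for the completion of $\Qpbar$. Coefficients are taken in a finite extension $L$ of $\Qp$.

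Colmez, Dospinescu and Nizio{\l} \cite{CDNf} wrote the cohomology of Drinfeld's tower with coefficients in $L(1)$ as a completed sum of tensor products over Kisin rings. Starting from his computation of multiplicities \cite{Va1}, Vanhaecke \cite{Va2} did the same for the symmetric algebra $\Sym\BV(1)$ of the universal local system. Semistable representations then appear, in families which can pass through a crystalline point, called exceptional.

In both papers the module of multiplicities of a block is known fibre by fibre. What remains is to exclude nilpotent thickenings of this module, and to show that the Kisin ring is principal. Both facts are obtained there by studying a completion of a locally algebraic representation. For cuspidal types this is done in \cite{CDNk}. For special types it takes up the larger part of \cite{Va2}. It requires an explicit lattice in the Steinberg representation, the de Rham deformation ring at the exceptional point, the locally algebraic vectors of deformations of every order, and a classification of the completions of finite length.

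The proof below uses none of this, nor the main theorem of \cite{CDNk}. It differs in two ways.
\begin{itemize}
\item The fibres of the module of multiplicities are absolutely simple, so it is locally free over the ring through which the centre acts. That ring is reduced as soon as its tangent spaces have dimension at most $1$. Hence first order deformations suffice. At the exceptional point we only have to exhibit one de Rham direction in which the Steinberg representation does not lift.
\item The geometry of the Kisin rings is read off from filtered modules. For either type these form a projective line, on which the exceptional point behaves like any other.
\end{itemize}

\subsection{Statement of the results}
The following is \cite[Th\'eor\`eme 1.1]{Va2}.

\begin{theo}\label{thm:main}
Let $p>3$ and $n\geqslant0$. There is an isomorphism of topological $L[G\times\GQ\times\czG]$-modules
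\[
\Het\bigl(\pM^n_{\Qpbar},\Sym\BV(1)\bigr)\cong\bigoplus_{\lambda}\bigoplus_M\Bigl(\wh{\bigoplus_{\CB}}\ \bPi(\rho^\lambda_{\CB,M})'\otimes\rho^\lambda_{\CB,M}\otimes\check R^\lambda_{\CB,M}\Bigr)\otimes_L\JL^\lambda_M .
\]
\end{theo}

The terms, defined in \S\ref{sec:not}, are as follows.
\begin{itemize}
\item $\lambda=(\lambda_1,\lambda_2)$ runs over the pairs of integers with $0\leqslant\lambda_1<\lambda_2$. Next, $M$ runs over the special and cuspidal types of level $\leqslant n$ compatible with $\lambda$, and $\CB$ over the blocks of representations of $G$ modulo $p$.
\item $R^\lambda_{\CB,M}$ is the Kisin ring, $\check R^\lambda_{\CB,M}$ is its continuous $L$-dual, and the inner tensor products are over $R^\lambda_{\CB,M}$. The modules $\rho^\lambda_{\CB,M}$ and $\bPi(\rho^\lambda_{\CB,M})'$ are universal families. They interpolate the Galois representations $V_x$ at the points of this ring and the duals $\bPi(V_x)'$ of the corresponding Banach representations.
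\item $\JL_M^\lambda$ is the locally algebraic representation of $\czG$ attached to $(M,\lambda)$.
\end{itemize}
A universal family is determined by its fibres up to an invertible module, and Theorem \ref{thm:main} holds for a suitable choice. By the next result there is nothing to choose once $L$ is large enough.

\begin{theo}\label{thm:kisin}
Let $\lambda_2-\lambda_1>1$, and let $M$ be special or cuspidal.
\begin{enumerate}
\item $R^\lambda_{\CB,M}$ is the ring of bounded analytic functions on an open subspace of $\BP^{1,\mathrm{an}}_L$.
\item If this subspace omits a point of $\BP^1(L)$, then $R^\lambda_{\CB,M}$ is a finite product of principal ideal domains, and the two universal families are unique up to isomorphism.
\item For given $(\lambda,M)$, the hypothesis of \textup{(2)} holds for all blocks but at most one. It holds for all blocks after a finite extension of $L$.
\end{enumerate}
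\end{theo}

\begin{rema}[The coefficient field]
Theorem \ref{thm:main} is proved over a single field $L$ for all weights. Whenever the Kisin ring is principal, as is asserted in \cite{CDNk,Va2}, it holds for every normalisation of the families, in particular that of \cite[D\'efinition 3.1]{Va2}.

The extension in Theorem \ref{thm:kisin}(3) may depend on $\lambda$, and we do not prove that one extension serves all weights. So if the families are normalised by Colmez's functor and $L$ is not enlarged, our argument leaves a twist by an invertible module in at most one block for each $(\lambda,M)$.

In \cite[Remarque 2.2]{Va2} the field $L$ is also enlarged according to the block. Moreover the passage from (1) to principality, made there, does need a condition on $L$. Indeed, let $\eta\in\OL^\times$ be a non-square. The generic fibre of $\OL[[s,t]]/(s^2-\eta t^2-p^2)$ is open in $\BP^1_L$. It is a form of an annulus whose two ends are conjugate, so a bounded function on it has an even number of zeros. The ideal of the point $(p,0)$ is therefore not principal.
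\end{rema}

\subsection{Notation}\label{sec:not}
We keep the normalisations of \cite[\S1.2]{Va2}. We write $\OL$ and $k_L$ for the ring of integers and the residue field of $L$, $\omega$ for the cyclotomic character, and $G_0=\GL_2(\Zp)$. Homomorphisms between topological modules are continuous.

\subsubsection{Special and cuspidal types}
Put $\czG_0=\mathrm O_{\mathrm D}^\times$, $\czG_n=1+\varpi_{\mathrm D}^n\mathrm O_{\mathrm D}$ for $n\geqslant1$, and $\Gamma_n=\czG/p^{\mathbb Z}\czG_n$. For a weight $\lambda$ put $w=\lambda_2-\lambda_1$, $|\lambda|=\lambda_1+\lambda_2$ and
\[
W_\lambda=\Sym^{w-1}L^2\otimes{\det}^{\lambda_1}\otimes|\det|_p^{(|\lambda|-1)/2}.
\]
The same formula defines a representation $\check W_\lambda$ of $\czG\subset\GL_2(L)$. The central element $p$ acts trivially on both.

An $L$-$(\varphi,N,\GQ)$-module $M$ of rank $2$ is \emph{cuspidal} if its Weil representation is absolutely irreducible, and \emph{special} if $N\neq0$. The local Langlands and Jacquet--Langlands correspondences attach to it smooth representations $\LL_M$ of $G$ and $\JL_M$ of $\czG$. Tensoring with $\Sym^{w-1}L^2\otimes\det^{\lambda_1}$ gives $\LL_M^\lambda$ and $\JL^\lambda_M$. Let $\zeta$ be their central character. The types in Theorem \ref{thm:main} are those for which
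\[
\JL^\lambda_M=\tau_M\otimes\check W_\lambda
\]
with $\tau_M$ a representation of $\Gamma_n$. Each irreducible representation of $\Gamma_n$ arises once in this way. If $M$ is special, then $\LL^\lambda_M=\St\otimes W$, where $\St$ is the smooth Steinberg representation and $W=W_\lambda\otimes(\chi\circ\det)$ with $\chi$ of finite order.

We assume that $L$ contains the quadratic extensions of $\Qp$, and that the $M$, $\tau_M$, $\LL_M$ and the $G_0$-types of the $\LL_M$ are defined over $L$. Changing $\lambda$ only twists them by powers of $|\cdot|_p^{1/2}$, so this condition depends on $n$ alone.

A two-dimensional de Rham representation $V$ of $\GQ$ is \emph{of type $(M,\lambda)$} if its Hodge--Tate weights are $\lambda$ and $\bD_{\mathrm{pst}}(V)\cong M[-1]$ once $N$ is forgotten. Here $[-1]$ divides $\varphi$ by $p$. It is \emph{exceptional} if $M$ is special and $N=0$ on $\bD_{\mathrm{pst}}(V)$.

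For $w>1$, a representation of type $(M,\lambda)$ is absolutely irreducible of determinant $\zeta\omega$. By \cite{Col,Eme}, the locally algebraic vectors of $\bPi(V)$ are $\LL^\lambda_M$ if $V$ is not exceptional. If $V$ is exceptional they are $\wSt\otimes W$, where
\[
0\to\St\to\wSt\to\mathbf 1\to0
\]
is the non-split smooth extension. In both cases $\Hom_G(\LL^\lambda_M,\bPi(V))$ is a line.

\subsubsection{Blocks and deformation rings}\label{sec:blocks}
Let $\fC$ be the category of Pontryagin duals of the smooth $\OL[G]$-modules of central character $\zeta$ which are unions of submodules of finite length. It is the product of its blocks $\fC_\CB$. These correspond to the $\Gal(\bar k_L/k_L)$-orbits of semisimple two-dimensional $\bar k_L$-representations of $\GQ$ of determinant $\zeta\omega$. Let $\Rps=\Rps_\CB$ be the associated pseudo-deformation ring with determinant $\zeta\omega$, and $\fm$ its maximal ideal. Let $P=P_\CB$ be the sum of the projective envelopes of the simple objects of $\fC_\CB$, and $E=E_\CB=\End_G(P)$.

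\begin{theo}[Pa\v sk\=unas {\cite[\S1.1]{Pas}}]\label{thm:pas}\leavevmode
\begin{enumerate}
\item The functor $\Hom_G(P,-)$ is an equivalence from $\fC_\CB$ to compact right $E$-modules, with inverse $m\mapsto m\wh\otimes_EP$. The centre of $E$ is $\Rps$, and $E$ is finite over it.
\item The rule $\Pi'=m\otimes_EP$ is an anti-equivalence between finite-dimensional right $E[1/p]$-modules $m$ and admissible unitary Banach representations $\Pi$ of finite length in $\CB$.
\item Let $x$ be the point of $\Rps[1/p]$ given by the trace of an absolutely irreducible $L$-representation $V_x$, and let $\wh{\Rps_x}$ be the completed local ring. The completion of $E[1/p]$ at $x$ is a matrix algebra $\mathrm M_r(\wh{\Rps_x})$. Its simple module $m_x$ corresponds to $\Pi_x=\bPi(V_x)$.
\end{enumerate}
\end{theo}

For blocks which are not absolute, see \cite[Remarque 1.9]{CDNk}. By (1), $P/\fm P$ has finite length, so it is dual to an admissible representation.

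Everything commutes with finite extensions of $L$, under which a block splits into finitely many conjugates. When we check a property at a closed point $x$, we therefore assume that $x$, and the representations attached to it, are defined over $L$.

Let $w>1$. The \emph{Kisin ring} $R=R^\lambda_{\CB,M}$ is the reduced quotient of $\Rps[1/p]$ whose closed points are the representations of type $(M,\lambda)$ \cite{Kis}. It is noetherian and Jacobson. Hence a finite $R$-module whose fibre dimension at closed points is locally constant is projective. By \emph{universal families} we mean:
\begin{itemize}
\item a continuous representation $\rho$ of $\GQ$ on a finite projective $R$-module, with fibres $V_x$;
\item a $G$-module $\bPi(\rho)'=\bfm\otimes_EP$ with fibres $\Pi_x'$, where $\bfm$ is a right $E\otimes_{\Rps}R$-module, finite and projective over $R$.
\end{itemize}
The summand of $\CB$ in Theorem \ref{thm:main} is then $(\bfm\otimes_R\rho\otimes_R\check R)\otimes_EP$. The completed sum is $p$-adic, that is,
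\begin{equation}\label{eq:sum}
\Bigl(\varprojlim_k\ \bigoplus_\CB\,(\Lambda_\CB/p^k)\otimes_{E_\CB}P_\CB\Bigr)[1/p]
\end{equation}
for stable lattices $\Lambda_\CB$ in the Banach spaces $\bfm\otimes_R\rho\otimes_R\check R$. As in \cite{Va2}, the lattices are supplied by the proof. Each term of the inverse limit is a union of objects of $\fC$ of finite length. All limits, direct or inverse, carry the limit topology.

For $w=1$ the objects are twists of those of \cite{CDNf}. In particular a special type then contributes a single term, the dual of the continuous Steinberg representation twisted by a character of $G\times\GQ$.

\subsubsection{Cohomology of the $p$-adic local system}
Let $\BH=\BP^1\setminus\BP^1(\Qp)$, and let $\pM^n$ be the quotient by $p\in G$ of the $n$-th Drinfeld covering. The map $\mathrm{pr}\colon\pM^n\to\BH$ is a $G$-equivariant \'etale $\Gamma_n$-torsor over $\Qp$. Through this tower, a stable lattice in the representation $\check W_\lambda$ of the compact group $\czG/p^{\mathbb Z}$ defines a $G$-equivariant local system $\BV^+_\lambda$. By definition,
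\begin{equation}\label{eq:defH}
\Het\bigl(\pM^n_{\Qpbar},\Sym\BV(1)\bigr)=\bigoplus_\lambda\Bigl(\varprojlim_k\varinjlim_{[K:\Qp]<\infty}\Het\bigl(\pM^n_K,\BV_\lambda^+(1)/p^k\bigr)\Bigr)[1/p]\otimes_L\check W_\lambda .
\end{equation}

\subsection{Plan of the paper}
Section \ref{sec:kisin} does not involve the tower. It proves the tangent space bound (Proposition \ref{prop:tan}), constructs the universal families and proves Theorem \ref{thm:kisin}. Section \ref{sec:fact} recalls the results of \cite{Va1} and \cite{CDNf} on which \cite{Va2} also rests, decomposes the cohomology into blocks and proves Theorem \ref{thm:main}. No result first proved in \cite{Va2} is used.

\subsection{Credits}
The overall scheme, in which one decomposes into blocks and identifies a finitely generated module from its fibres, is that of \cite{CDNf}. Proposition \ref{prop:sep} is a weak form of the inclusion in \cite[\S3.1.2]{Va2}, which we prove again.

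The modules $Q(\sigma)$, and the idea of deducing reducedness from a one-dimensional space of extensions, come from Pa\v sk\=unas's proof of the Breuil--M\'ezard conjecture \cite{PasBM}. Our argument at the exceptional point agrees with a prediction of Dospinescu \cite[Remarque 1.6]{Dos}. Rozensztajn \cite{Roz} had already realised Kisin's deformation spaces as open subsets of $\BP^1$ by a Galois-theoretic parameter, with the crystalline point at infinity. She describes these subsets much more precisely than Lemma \ref{lem:norm} does.

\section{Kisin rings}\label{sec:kisin}
We fix $\lambda$ with $w>1$, a type $M$ and a block $\CB$, and we write $\LL=\LL^\lambda_M$. If $M$ is special, we twist so that $\chi=1$ in this section. The exceptional representation is then crystalline.

\subsection{Infinitesimal deformations of $V_x$}
Choose a finite Galois extension $F/\Qp$, with maximal unramified subfield $F_0$, such that $D=M[-1]^{\sG_F}$ has rank $2$ over $F_0\otimes L$. Let $\CA$ be the $L$-algebra generated by $F_0$, $\varphi$ and $\Gal(F/\Qp)$ with the usual commutation relations, and let $\fa\subset\CA$ be the annihilator of $D$. If $M$ is cuspidal, $D$ is an absolutely simple $\CA$-module. If $M$ is special we take $F=\Qp$, and
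\[
D=Le_0\oplus Le_1,\qquad\varphi e_0=\alpha e_0,\qquad\varphi e_1=p\alpha e_1,\qquad v_p(\alpha)=-\tfrac{|\lambda|+1}2 .
\]
In both cases $\CA/\fa$ is a product of matrix algebras over $L$.

We use the following facts from \cite{BC} and \cite[\S1.1, \S5]{Bel}. Let $V$ be a continuous representation of $\GQ$ on a finite projective module over an affinoid $L$-algebra $A$. There is a quotient of $A$ whose Artinian points are those where $V$ is semistable over $F$ with weights in $[\lambda_1,\lambda_2]$. Over this quotient, $\bD_{\mathrm{st},F}(V)$ and the graded pieces of its Hodge filtration are locally free and commute with base change. The same holds with ``crystalline'' in place of ``semistable over $F$''.

We say that $V$ is \emph{of type $(M,\lambda)$} if the semistable quotient is $A$ itself, the weights are $\lambda$, and $\bD_{\mathrm{st},F}(V)$ is locally isomorphic to $D\otimes_LA$ as an $\CA\otimes_LA$-module.

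\begin{lemm}\label{lem:param}\leavevmode
\begin{enumerate}
\item To each $V$ of type $(M,\lambda)$ over $A$ one can attach a point $\sL(V)\in\BP^1(A)$, compatibly with base change. If $A$ is local Artinian, $\sL$ is a bijection from isomorphism classes onto $\BP^1(A)$.
\item If $A$ is reduced and all fibres of $V$ are of type $(M,\lambda)$, then so is $V$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We must classify the choices of $N$ and of the Hodge line on $D\otimes A$. If $M$ is cuspidal, then $N=0$, every line is weakly admissible, and the automorphisms of $D\otimes A$ are scalars. We let $\sL(V)$ be the Hodge line in $(F\otimes_{F_0}D)^{\Gal(F/\Qp)}\otimes_LA\cong A^2$.

If $M$ is special, then $Ne_0=0$ and $Ne_1=ae_0$ with $a\in A$. Both slopes lie strictly between $-\lambda_2$ and $-\lambda_1$, because $w>1$. So a fibre is weakly admissible if and only if its Hodge line is not a $(\varphi,N)$-submodule. This means that the Hodge line is generated by a vector $e_1-be_0$, where $a$ and $b$ generate the unit ideal. The automorphisms of $D\otimes A$ are diagonal, and they multiply $(a,b)$ by an arbitrary unit. We put $\sL(V)=[a:b]$.

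Let $A$ be local Artinian. Each of these filtered modules is a successive extension of copies of its fibre, so it is weakly admissible. By \cite{CF} it comes from a unique representation, which is free of rank $2$ over $A$ since the equivalence is exact.

(2) The semistable quotient has the same points as $A$, so it equals $A$. The ideal $\fa$ kills every fibre of $\bD_{\mathrm{st},F}(V)$, so it kills this module. Hence $\bD_{\mathrm{st},F}(V)=\bigoplus_iD_i\otimes_LJ_i$, where the $D_i$ are the simple summands of $D$ and the $J_i$ are projective $A$-modules. The fibres show that each $J_i$ has rank one.
\end{proof}

\begin{lemm}\label{lem:isol}
Let $x$ be a closed point of $\Spec R$.
\begin{enumerate}
\item The point $x$ is not isolated in $\Spec R$.
\item If $V_x$ is exceptional, then $x$ is not isolated in the Zariski closure in $\Spec\Rps[1/p]$ of the set of absolutely irreducible crystalline points of weights $\lambda$.
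\end{enumerate}
\end{lemm}

\begin{proof}
We first construct compatible deformations $V_j$ of $V_x$ over $L[t]/t^j$, of determinant $\zeta\omega$, with $V_2$ non-trivial. For (1), apply Lemma \ref{lem:param} to a local parameter $t$ of $\BP^1$ at $\sL(V_x)$. For (2), keep $N=0$ and the Hodge line, and replace the eigenvalues of $\varphi$ by $\alpha(1+t)$ and $p\alpha(1+t)^{-1}$. As above, \cite{CF} gives crystalline representations $V_j$.

Let $A$ be the algebra of an affinoid neighbourhood of $V_x$ in the generic fibre of a framed deformation ring with determinant $\zeta\omega$. Its completion at $V_x$ is the corresponding framed deformation ring of $V_x$ \cite[\S2.3]{Kis2}. So the $V_j$ define a map $A\to L[[t]]$.

In case (1), let $A'$ be the largest quotient of the semistable quotient of $A$ over which $\fa$ kills $\bD_{\mathrm{st},F}$. In case (2), let $A'$ be the crystalline quotient. The map $A\to L[[t]]$ factors through $A'$. The weights, and in case (1) the ranks of the $J_i$, are locally constant on $A'$, and absolute irreducibility is an open condition. After shrinking the neighbourhood, every point of $A'$ is therefore of the kind considered in (1), respectively (2).

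An element of $\Rps[1/p]$ which vanishes at all points of that kind is nilpotent in $A'$, hence zero in $L[[t]]$. So $\Rps[1/p]\to L[[t]]$ factors through the reduced ring of the closed set in question. This map is centred at $x$. It is not constant, since a deformation of an absolutely irreducible representation is determined by its trace. Hence $x$ is not isolated.
\end{proof}

\subsection{Infinitesimal deformations of $\Pi_x$}
Let $\sigma$ be a finite-dimensional continuous representation of $G_0$, with a stable lattice $\sigma^+$. Define a left $E[1/p]$-module
\[
Q(\sigma)=\bigl(P\otimes_{\OL[[G_0]]}\sigma^+\bigr)[1/p].
\]
The module in brackets is compact. It is finite modulo $\fm$, because $P/\fm P$ is finitely generated over $k_L[[G_0]]$. By Nakayama's lemma, $Q(\sigma)$ is finitely generated over $\Rps[1/p]$. If $\Pi'=m\otimes_EP$ as in Theorem \ref{thm:pas}(2), then
\begin{equation}\label{eq:Q}
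m\otimes_EQ(\sigma)=\Pi'\otimes_{\OL[[G_0]]}\sigma^+=\Hom_{G_0}(\sigma,\Pi)^* .
\end{equation}

Let $x$ be an $L$-point of $R$, and let $\ft_x$ be the tangent space of $\Rps[1/p]$ at $x$. A vector $\xi\colon\wh{\Rps_x}\to L[\varepsilon]$ makes $m_\xi=L[\varepsilon]^r$ an $E$-module. This module corresponds to an extension
\[
0\to\Pi_x\to\Pi_\xi\to\Pi_x\to0 .
\]
By Theorem \ref{thm:pas}, $\xi\mapsto\Pi_\xi$ is a linear isomorphism from $\ft_x$ to the space of self-extensions of $\Pi_x$ with central character $\zeta$. Let $\ft_x^{\LL}$ be the set of $\xi$ such that the inclusion $\LL\to\Pi_x$ lifts to a $G$-map $\LL\to\Pi_\xi$. It is a subspace, being the kernel of a pull-back map on extensions.

\begin{prop}\label{prop:tan}
We have $\dim_L\ft_x^{\LL}\leqslant1$.
\end{prop}

\begin{proof}
Let $\ft_x^{\lalg}$ be the set of $\xi$ such that $\Pi_\xi^{\lalg}$ has non-zero image in the quotient $\Pi_x$. Dospinescu \cite[Th\'eor\`emes 1.2 and 1.3, Proposition 1.4]{Dos} proves that this is the subspace of de Rham deformations of $V_x$. He also shows that its dimension is $2$ if $V_x$ is exceptional, and $1$ otherwise. Clearly $\ft_x^{\LL}\subset\ft_x^{\lalg}$. So we may assume that $V_x$ is exceptional, and it is enough to find one $\xi\in\ft_x^{\lalg}$ outside $\ft_x^{\LL}$.

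We have $\Hom_{G_0}(W,\Pi_x)=\wSt{}^{G_0}$, which is a line. By \eqref{eq:Q} and Morita equivalence, the completion of $Q(W)$ at $x$ is therefore $S^r$ for a quotient $S$ of $\wh{\Rps_x}$. Let $y$ be an absolutely irreducible crystalline point of weights $\lambda$. Then $\Pi_y^{\lalg}$ is the tensor product of $W$ with an unramified principal series, so $y$ lies in the support of $Q(W)$. By Lemma \ref{lem:isol}(2), $S$ has positive dimension. Choose a surjection $S\to L[\varepsilon]$. It defines a vector $\xi\neq0$, and \eqref{eq:Q} gives $\dim\Hom_{G_0}(W,\Pi_\xi)=2$.

Put $\pi=\varinjlim_U\Hom_U(W,\Pi_\xi)$, where $U$ runs over the compact open subgroups of $G$. It is a smooth representation of $\mathrm{PGL}_2(\Qp)$, and it sits in an exact sequence $0\to\wSt\to\pi\to\wSt$. Since $\dim\pi^{G_0}=2$ and $\wSt$ is generated by its $G_0$-fixed line, the last map is surjective. In particular $\xi\in\ft_x^{\lalg}$.

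Suppose that $\xi\in\ft_x^{\LL}$. Then $\St\subset\wSt$ lifts to $\pi$, so the class of $\pi$ in $\Ext^1(\wSt,\wSt)$ comes from $\Ext^1(\mathbf 1,\wSt)$. These groups are computed among smooth representations of $\mathrm{PGL}_2(\Qp)$. There $\Ext^1(\mathbf 1,\mathbf 1)=0$, and $\Ext^1(\mathbf 1,\St)$ is spanned by the class of $\wSt$. Hence $\Ext^1(\mathbf 1,\wSt)=0$ and $\pi$ splits. In other words, $\wSt\otimes W\to\Pi_x$ lifts to $\Pi_\xi$.

By Berger and Breuil \cite[Th\'eor\`emes 4.3.1 and 5.1.1]{BB}, $\Pi_x$ is the universal unitary completion of $\wSt\otimes W$. So the lift extends to a section of $\Pi_\xi\to\Pi_x$. This contradicts $\xi\neq0$.
\end{proof}

\subsection{The universal families}

\begin{lemm}\label{lem:rigid}
Let $A$ be an $R$-algebra, and let $N_1,N_2$ be $A$-modules which are finite and projective over $R$. Suppose that at each closed point their fibres are absolutely simple and isomorphic. Then $N_2\cong N_1\otimes_RI$ for an invertible $R$-module $I$.
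\end{lemm}

\begin{proof}
The map $A\to\End_R(N_1)$ is surjective, by Burnside's theorem and Nakayama's lemma. Its kernel kills every fibre of $N_2$, so it kills $N_2$, as $R$ is reduced and Jacobson. Thus $N_2$ is an $\End_R(N_1)$-module. By Morita equivalence $N_2=N_1\otimes_RI$ with $I$ projective, and $I$ has rank one.
\end{proof}

\begin{prop}\label{prop:fam}
Universal families $\rho$ and $\bPi(\rho)'$ exist, and can be chosen to correspond under Colmez's functor. Each of them is unique up to tensoring with an invertible $R$-module.
\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{lem:rigid}. For existence, let $\sigma^\infty$ be the $G_0$-type of $\LL_M$ \cite{Hen}. In the special case this is the Steinberg representation of $\GL_2(\mathbb F_p)$. It occurs once in $\LL_M$, and in the special case also once in $\wSt$. Put $\sigma=\sigma^\infty\otimes W_\lambda$. Then $\Hom_{G_0}(\sigma,\Pi_x)$ is a line for every point $x$ of $R$.

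By \eqref{eq:Q}, the fibre of $Q(\sigma)\otimes_{\Rps}R$ at $x$ is $m_x^*$. Its dimension $r$ is locally constant, because $E\otimes_{\Rps}R$ is locally free of rank $r^2$ by Theorem \ref{thm:pas}(3). So this module is projective over $R$. Its $R$-dual $\bfm$ has fibres $m_x$, and we put $\bPi(\rho)'=\bfm\otimes_EP$.

Let $\bV$ be Colmez's exact functor \cite[\S IV]{Col}. Put $\bV'(X)=\bV(X^\vee)^\vee$ for $X\in\fC$ of finite length, and extend $\bV'$ by inverse limits. The module $\bV'(P)$ is finitely generated over $\Rps$, since $\bV'(P/\fm P)$ is finite. By exactness, $\bV'(m\otimes_EP)=m\otimes_E\bV'(P)$ for finitely generated $m$. So $\bfm\otimes_E\bV'(P)$ is a finite $R$-module with fibres $V_x^*$. It is projective, and we let $\rho$ be its $R$-dual.
\end{proof}

\subsection{The analytic open set, and the end of the proof}
Assume $R\neq0$. Let $R^+$ be the image of $\Rps$ in $R$, and let $X$ be the rigid generic fibre of $R^+$. It has the same closed points and completed local rings as $\Spec R$, and it is reduced. Applied to $\rho$, Lemma \ref{lem:param} gives an analytic map $\sL\colon X\to\BP^{1,\mathrm{an}}_L$.

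\begin{prop}\label{prop:period}
The space $X$ is a smooth curve, $\sL$ is an open immersion, and $R$ is the ring of bounded analytic functions on $X$.
\end{prop}

\begin{proof}
Consider two points of $X$, with values in a local Artinian algebra, which have the same image under $\sL$. By Lemma \ref{lem:param}, the two specialisations of $\rho$ are isomorphic. The trace of $\rho$ is the universal pseudo-character, because this is so in every fibre. Hence the two points are equal.

Thus $\sL$ is injective on $\bar L$-points and on tangent spaces. By Lemma \ref{lem:isol}(1), $X$ has no isolated point. So $X$ is a smooth curve and $\sL$ is \'etale. The diagonal of $\sL$ is then open, closed and surjective on $\bar L$-points. So $\sL$ is an \'etale monomorphism, that is, an open immersion.

As $R$ is regular, the last assertion is \cite[7.3.6]{dJ}, applied to the normalisation of $R^+$.
\end{proof}

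\begin{lemm}\label{lem:norm}
The map $\sL$ is not surjective on $\bar L$-points. If it omits $\infty$, then the pull-back $z$ of the coordinate of $\BP^1$ belongs to $R$.
\end{lemm}

\begin{proof}
The local ring $R^+$ is reduced, flat over $\OL$ and of pure dimension $2$. Complete $p$ to a system of parameters $(p,y)$. Then $R$ is finite and torsion-free, hence free of some rank $d\geqslant1$, over the principal ring $\OL[[y]][1/p]$. So $y$ is a finite flat map of degree $d$ from $X$ to the open unit disc $\Delta$.

The meromorphic function $z$ takes each value in $\BP^1(\bar L)$ at most once, counted with multiplicity. If it has a pole, that pole is $L$-rational; let $y_0$ be its image in $\Delta$ and put $q=y-y_0$. Otherwise put $q=1$. Consider
\[
\Phi(y,Z)=q\cdot\mathrm{Norm}_{X/\Delta}(Z-z).
\]
This is a polynomial of degree $d$ in $Z$, with leading coefficient $q$. For $a\in\bar L$, the divisor of $\Phi(y,a)$ is the direct image of $\sL^{-1}(a)$. So $\Phi(y,a)$ is analytic on $\Delta$. It has one simple zero if $a$ is a value of $\sL$, and no zero otherwise. By interpolation at $d+1$ values of $a$, the coefficients of $\Phi$ are analytic. Write $\Phi=\sum_{i\geqslant0}\Phi_i(Z)y^i$.

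Suppose that $\sL$ is surjective. Then $q=y-y_0$, so $\Phi_1$ is monic of degree $d$ and has a root $a\in\bar L$. The series $\Phi(y,a)$ has exactly one zero in $\Delta$, so its Newton polygon has a vertex at abscissa $1$. This is absurd, since its coefficient of $y$ vanishes.

Suppose now that $\sL$ omits $\infty$, so that $q=1$. An analytic function on $\Delta$ with finitely many zeros is bounded. So $\Phi(y,a)$ is bounded for each $a\in L$, and by interpolation the coefficients of $\Phi$ are bounded. As $z$ is a root of the monic polynomial $\Phi$, it is bounded too. Hence $z\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kisin}]
Part (1) is Proposition \ref{prop:period}.

For (2), choose the coordinate so that the omitted point is $\infty$. Then $z\in R$. Let $x$ be a closed point, and let $h\in L[Z]$ be the minimal polynomial of $z(x)$. Since $\sL$ is an open immersion, $h(z)$ vanishes only at $x$, and to order one. So it generates the maximal ideal of $x$. Thus $R$ is a finite product of Dedekind domains whose maximal ideals are principal. Invertible modules are then free, and the families are unique by Proposition \ref{prop:fam}.

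For (3), a point of $\BP^1(\bar L)$ determines a representation, hence a block. So the open sets of distinct blocks are disjoint, and at most one of them contains $\BP^1(L)$. By Lemma \ref{lem:norm}, that one omits a point defined over some finite extension $L'$. Every open set for $L'$ is contained in an open set for $L$, so it omits a point of $\BP^1(L')$.
\end{proof}

\section{Factorisation of the \'etale cohomology of the local system}\label{sec:fact}
By \eqref{eq:defH} we may fix $\lambda$. If $w=1$, then $\BV_\lambda^+$ is a constant sheaf twisted by a character. The assertion is then the theorem for constant coefficients \cite[Th\'eor\`eme 0.1]{CDNf}, which is also how \cite{Va2} treats this case. From now on $w>1$.

Choose a stable lattice $\tau_M^+$ in each $\tau_M$, and consider the local systems on $\BH$
\[
\BL_M=\Hom_{\Gamma_n}\bigl(\tau_M^+,\mathrm{pr}_*\BV^+_\lambda(1)\bigr).
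\]
The map $\bigoplus_M\BL_M\otimes\tau_M^+\to\mathrm{pr}_*\BV_\lambda^+(1)$ has an inverse up to a power of $p$. So we may also fix $M$. Write $\BL=\BL_M$ and $\LL=\LL_M^\lambda$. The centre of $G$ acts on $\BL$ by $\zeta^{-1}$. Put
\begin{align*}
\rH_k&=\varinjlim_K\Het(\BH_K,\BL/p^k),&\rH&=\bigl(\varprojlim_k\rH_k\bigr)[1/p],\\
\rH_{C,k}&=\Het(\BH_C,\BL/p^k),&\rH_C&=\bigl(\varprojlim_k\rH_{C,k}\bigr)[1/p].
\end{align*}
The pair $(\lambda,M)$ contributes $\rH\otimes\tau_M\otimes\check W_\lambda=\rH\otimes\JL^\lambda_M$ to \eqref{eq:defH}. It remains to identify $\rH$ with a completed sum \eqref{eq:sum}.

If $\Pi$ is a unitary Banach representation, $\Hom_G(\Pi',\rH)$ is obtained by inverting $p$ in the group of continuous $G$-maps from the compact unit ball of $\Pi'$ to $\varprojlim\rH_k$. The same applies to $\rH_C$.

\subsection{Recollections and complements}

\subsubsection{Intertwining}
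Put $u=(w-1)/2>0$. Two more representations of $G$ are needed.
\begin{itemize}
\item $\CO_\lambda$ is the Fr\'echet space $\CO(\pM^n)\otimes L$, with the action of $G$ of modular weight $1-w$. We only use the action of $g=\bigl(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\bigr)$. It is $f\mapsto c_g\cdot f\circ g^{-1}$, where $c_g$ is a scalar with $|c_g|=|d|^{-u}$, and $g^{-1}$ lies above $z\mapsto dz-b$.
\item For $M$ special, $\St^{\mathrm{an}}_W$ is the locally analytic Steinberg representation containing $\LL$. It consists of the locally analytic functions on $\Qp$ with a pole of order $<w$ at infinity, modulo polynomials of degree $<w$. Its subspace $\LL$ is given by the functions which are locally polynomial of degree $<w$. For $a\in\Qp$, the function $p^{ju}\phi((z-a)/p^j)$ is a unit multiple of a $G$-translate of $\phi$.
\end{itemize}
A vector is \emph{$G$-bounded} if its orbit is bounded.

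\begin{theo}[\cite{Va1}]\label{thm:van}\leavevmode
\begin{enumerate}
\item Let $\Pi$ be an absolutely irreducible admissible unitary Banach representation of $G$. If $\Pi=\bPi(V)$ with $V$ of type $(M,\lambda)$, then $\Hom_G(\Pi',\rH_C)\cong V$. Otherwise this space is zero.
\item The space $\rH_C$ injects continuously into the pro-\'etale cohomology group $\Hpet=\Hpet^1(\BH_C,\BL[1/p])$, with image the $G$-bounded vectors.
\item There is an exact sequence of topological $G$-modules
\[
0\to B_0\wh\otimes\mathcal F\to\Hpet\to B_1\wh\otimes\mathcal S',
\]
whose first map is a topological embedding. Here $B_0$ and $B_1$ are Banach spaces with trivial action of $G$. If $M$ is cuspidal, then $\mathcal F=\Hom_{\Gamma_n}(\tau_M,\CO_\lambda)$ and $\mathcal S=\LL$. If $M$ is special, then $\mathcal F=W^*$ and $\mathcal S=\St_W^{\mathrm{an}}$.
\end{enumerate}
\end{theo}

Part (1) is the automorphic multiplicity theorem of \cite{Va1}. Parts (2) and (3) are contained in its Th\'eor\`eme 10.1 and its Corollaires 11.11 and 12.15. We follow the formulation and numbering under which they are quoted in \cite[\S1, \S3.1]{Va2}; in particular (1) includes the exceptional representation.

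\subsubsection{Bounded vectors}

\begin{prop}\label{prop:sep}
Every non-zero vector of $\rH_C$ has non-zero image under some continuous $G$-map $\rH_C\to\LL'$.
\end{prop}

\begin{proof}
Continuous linear forms on $B_0$ and $B_1$ give $G$-maps from the two tensor products to $\mathcal F$ and $\mathcal S'$, and these maps separate points. By Theorem \ref{thm:van}(2) and (3), it is enough to prove two claims:
\begin{enumerate}
\item[(a)] $W^*$ and $\CO_\lambda$ have no non-zero $G$-bounded vector;
\item[(b)] a $G$-bounded $\mu\in(\St_W^{\mathrm{an}})'$ which vanishes on $\LL$ is zero.
\end{enumerate}

(a) The representation $W^*$ is irreducible, and $\bigl(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\bigr)$ has on it an eigenvalue of absolute value $p^u\neq1$. So its subrepresentation of bounded vectors is zero.

Let $f\in\CO_\lambda$ be $G$-bounded. The vertices $s$ of the Bruhat--Tits tree are the balls of $\Qp$. Let $p^{\ell(s)}$ be the radius of $s$, and let $\|\cdot\|_s$ be the supremum norm over the affinoid above $s$. The formula for the action gives $\|f\|_s\leqslant c\,p^{u\ell(s)}$ with $c$ independent of $s$. For $i\geqslant1$, let $h\in\CO(\BH)\otimes L$ be the $i$-th elementary symmetric function of the $\Gamma_n$-conjugates of $f$. If $h\neq0$, the function
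\[
\psi(s)=\log_p\|h\|_s-iu\,\ell(s)
\]
is bounded above.

Now $\log_p|h|$ is convex along each edge. The sum of its $p+1$ outgoing slopes at $s$ is the number of zeros of $h$ above $s$, which is non-negative. Also, $s$ has $p$ smaller neighbours and one larger neighbour. Therefore
\[
\sum_{s'\sim s}\bigl(\psi(s')-\psi(s)\bigr)\geqslant iu(p-1).
\]
So every vertex has a neighbour where $\psi$ is larger by at least $u(p-1)/(p+1)$, a contradiction. All the symmetric functions therefore vanish, and $f=0$.

(b) This is the uniqueness argument of Amice--V\'elu and Vishik. Let $\phi$ be a power series converging on the closed unit disc, viewed as a function supported on $\Zp$. Boundedness gives $|\mu(g\phi)|\leqslant c\|\phi\|$ for all $g\in G$, with $c$ independent of $\phi$. On a ball $a+p^j\Zp\subset\Zp$, the function $\phi$ is a polynomial of degree $<w$ plus $\phi_a((z-a)/p^j)$, where $\|\phi_a\|\leqslant p^{-jw}\|\phi\|$. Hence $|\mu(\phi)|\leqslant c\,p^{-j(w-u)}\|\phi\|$ for all $j$, and $\mu(\phi)=0$. The same holds for the translates of $\mu$. Since the translates of such functions $\phi$ span $\St^{\mathrm{an}}_W$, we get $\mu=0$.
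\end{proof}

\subsubsection{Finiteness}
We use two results of \cite[Th\'eor\`emes 0.2, 0.5 and 0.7, Corollaire 4.21]{CDNf}, valid for every level $n'$.
\begin{enumerate}
\item[(F1)] For $K/\Qp$ finite, $\Het(\pM^{n'}_K,\OL/p^k)$ is the dual of a smooth $\OL[G]$-module of finite length.
\item[(F2)] If $\Theta$ is the dual of a smooth $\OL[G]$-module of finite length with a central character, then $\Hom_G(\Theta,\Het(\pM^{n'}_C,\OL/p^k))$ is finite.
\end{enumerate}
The finiteness assertions are stated there for coefficients $k_L$, and extend to $\OL/p^k$ by d\'evissage.

\begin{lemm}\label{lem:fin}
The module $\rH_k$ is the increasing union of the $(\rH_{C,k})^{\sG_K}$, which are objects of $\fC$ of finite length. For every $\Theta\in\fC$ of finite length, $\Hom_G(\Theta,\rH_k)=\Hom_G(\Theta,\rH_{C,k})$, and this group is finite.
\end{lemm}

\begin{proof}
Each $\Het$ with finite coefficients is the inverse limit of the discrete groups given by an affinoid exhaustion. The Hochschild--Serre sequences below pass to this limit, because the groups $\rH^0$ are finite.

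Choose $n'$ such that $\BL(-1)/p^k$ is $G$-equivariantly constant on $\pM^{n'}$. Work over $C$, or over a finite extension $K$ containing $\mu_{p^k}$. Pull-back maps $\Het(\BH,\BL/p^k)$ to the $\Gamma_{n'}$-invariants in a finite sum of copies of $\Het(\pM^{n'},\OL/p^k)$, with finite kernel and cokernel. So (F1) and (F2) also hold for $\BL/p^k$ on $\BH$.

Put $A=\rH^0(\BH_C,\BL/p^k)$. The map $\Het(\BH_K,\BL/p^k)\to(\rH_{C,k})^{\sG_K}$ has kernel $\rH^1(\sG_K,A)$, and its cokernel embeds in $\rH^2(\sG_K,A)$. These groups are finite and vanish in the limit over $K$. This proves the first assertion.

Finally, $\GQ$ acts on the finite set $\Hom_G(\Theta,\rH_{C,k})$ with closed stabilisers, which are therefore open. So each of its elements has image in some $(\rH_{C,k})^{\sG_K}$.
\end{proof}

\subsection{Decomposition into blocks}

\subsubsection{The integral decomposition}
Let $\rH_\infty=\varinjlim_k\rH_k$, the transition maps being induced by $p\colon\BL/p^k\to\BL/p^{k+1}$. It is a direct limit of objects of $\fC$ of finite length. By Theorem \ref{thm:pas}(1),
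\[
\rH_\infty=\bigoplus_\CB h_\CB\otimes_{E_\CB}P_\CB,\qquad h_\CB=\Hom_G(P_\CB,\rH_\infty),
\]
where $h_\CB$ is a union of finite $E_\CB$-modules. Let $\bfn_\CB^+$ be its Pontryagin dual. It is a compact left $E_\CB$-module with a commuting action of $\GQ$. Put
\[
\bfn_\CB=\bfn^+_\CB[1/p],\qquad\Lambda_\CB=\varprojlim_kh_\CB[p^k]=\Hom_{\OL}(\bfn^+_\CB,\OL).
\]

\begin{prop}\label{prop:dec}\leavevmode
\begin{enumerate}
\item The $\Rps_\CB$-module $\bfn_\CB^+$ is finitely generated.
\item As a topological $L[G\times\GQ]$-module, $\rH$ is isomorphic to \eqref{eq:sum}, formed with these $\Lambda_\CB$.
\item If $\Pi'=m\otimes_{E_\CB}P_\CB$ with $m$ finite-dimensional, then $\Hom_G(\Pi',\rH_C)=(m\otimes_{E_\CB}\bfn_\CB)^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A_\infty=\varinjlim_k\rH^0(\BH_C,\BL/p^k)$. It is a submodule of a finite power of $L/\OL$, so the groups $A_\infty/p^k$ have bounded order. Take the cohomology of $0\to\BL/p^k\to\BL/p^{k+j}\to\BL/p^j\to0$ and let $j$ tend to infinity. We obtain exact sequences
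\begin{equation}\label{eq:tate}
0\to A_\infty/p^k\to\rH_k\to\rH_\infty[p^k]\to0 .
\end{equation}

(1) The $\fm$-torsion of $\Hom_G(P,\rH_1)$ is $\Hom_G(P/\fm P,\rH_1)$, which is finite by Lemma \ref{lem:fin}. So the dual of $\Hom_G(P,\rH_1)$ is finitely generated over $\Rps$. By \eqref{eq:tate} and the projectivity of $P$, this dual contains $\bfn^+_\CB/p$. We conclude since $\Rps$ is noetherian and $\bfn_\CB^+$ is compact.

(2) By \eqref{eq:tate}, the map of inverse systems $(\rH_k)\to(\rH_\infty[p^k])$ has an inverse up to a fixed power of $p$. So $\rH=(\varprojlim\rH_\infty[p^k])[1/p]$ as a topological module.

By (1), the torsion of $\bfn_\CB^+$ is killed by some $p^c$, with $c$ depending on $\CB$. Then $p^ch_\CB$ is divisible, and its $p^k$-torsion is $\Lambda_\CB/p^k$. Consider the closed embeddings
\[
\bigoplus_\CB(\Lambda_\CB/p^k)\otimes_{E_\CB}P_\CB\subset\rH_\infty[p^k].
\]
In an element of $\varprojlim\rH_\infty[p^k]$, each block component of each term is divisible by every power of $p$. So each term lies in the left-hand side. Hence these embeddings become a homeomorphism in the limit.

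(3) Let $m^+$ be a stable lattice in $m$. Apply Lemma \ref{lem:fin} to $\Theta=(m^+/p^k)\otimes_EP$ and pass to the limit. This gives $\Hom_G(\Pi',\rH_C)=\Hom_G(\Pi',\rH)$. By the proof of (2), the latter space is
\[
\bigl(\varprojlim_k\Hom_E(m^+,h_\CB[p^k])\bigr)[1/p]=\Hom_E(m^+,\Lambda_\CB)[1/p]=(m\otimes_E\bfn_\CB)^* .\qedhere
\]
\end{proof}

\subsubsection{Structure of the module of multiplicities}
Fix $\CB$ and write $\bfn=\bfn_\CB$.

\begin{prop}\label{prop:red}
The ring $\Rps[1/p]$ acts on $\bfn$ through $R$. The fibre of $\bfn$ at a point $x$ of $R$ is $m_x^*\otimes V_x^*$.
\end{prop}

\begin{proof}
Suppose that $\bfn$ has a non-zero fibre at a closed point $y$ of $\Rps[1/p]$. After extending $L$, this fibre has an absolutely simple quotient $m^*$ as an $E$-module, and then $m\otimes_E\bfn\neq0$. By Proposition \ref{prop:dec}(3) and Theorem \ref{thm:van}(1), $y$ is a point of $R$. Conversely, at a point $x$ of $R$ the same two results give $m_x\otimes_E\bfn=V_x^*$. By Theorem \ref{thm:pas}(3) the fibre is then $m_x^*\otimes V_x^*$. In particular the support of $\bfn$ is $\Spec R$.

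Fix such a point $x$. Let $\wh\bfn$ be the completion of $\bfn$ at $x$, and let $T$ be the image of $\wh{\Rps_x}$ in $\End(\wh\bfn)$. By the description of the support, $T$ surjects onto the completion $\wh R_x$ of $R$. By Proposition \ref{prop:period}, $\wh R_x\cong L[[t]]$. It suffices to show that $T=\wh R_x$ for every $x$.

We first check that $\wh\bfn$ is free over $T$. Let $A$ be the $T$-subalgebra of $\End_T(\wh\bfn)$ generated by $E$ and $\GQ$. It is finite over $T$. The fibre is absolutely simple of dimension $2r$, so $A$ surjects onto $\mathrm M_{2r}(L)$. An element of $A$ acting as the identity on the fibre is invertible, so the kernel is contained in the radical of $A$. As $T$ is complete, the matrix units lift to $A$. They split $\wh\bfn$ into $2r$ isomorphic $T$-modules, each of which is cyclic and faithful. Hence $\wh\bfn\cong T^{2r}$.

Now let $\xi\in\ft_x$ be a tangent vector of $T$. By freeness, $m_\xi\otimes_E\bfn$ is free of rank $2$ over $L[\varepsilon]$. By Proposition \ref{prop:dec}(3), the terms of the exact sequence
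\[
0\to\Hom_G(\Pi_x',\rH_C)\to\Hom_G(\Pi_\xi',\rH_C)\to\Hom_G(\Pi_x',\rH_C)
\]
have dimensions $2$, $4$ and $2$. So some map $\Pi_\xi'\to\rH_C$ is non-zero on the submodule $\Pi_x'$. By Proposition \ref{prop:sep}, some continuous $G$-map $\Pi'_\xi\to\LL'$ is non-zero on $\Pi_x'$. Its transpose is a $G$-map $\LL\to\Pi_\xi$ with non-zero image in the quotient $\Pi_x$. Since $\Hom_G(\LL,\Pi_x)$ is a line, $\xi\in\ft_x^{\LL}$.

By Proposition \ref{prop:tan}, the tangent space of $T$ has dimension at most $1$. Thus $T$ is a quotient of a power series ring in one variable, and the surjection $T\to L[[t]]$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bfm$ and $\rho$ be as in Proposition \ref{prop:fam}. By Propositions \ref{prop:dec}(1) and \ref{prop:red}, $\bfn$ is a finite $R$-module of locally constant fibre dimension $2r$, so it is projective. Its fibres are absolutely simple $E[\GQ]$-modules, isomorphic to those of $\Hom_R(\bfm\otimes_R\rho,R)$. Lemma \ref{lem:rigid} gives an invertible $R$-module $I$ and an isomorphism of $E[\GQ]$-modules
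\[
\bfn\cong\Hom_R(I\otimes_R\bfm\otimes_R\rho,R).
\]
It is continuous, being a linear map between finite $R$-modules. Under the hypothesis of Theorem \ref{thm:kisin}(2), $I$ is free. In any case $I\otimes_R\bfm$ defines a universal family, and we take it as our $\bfm$. Passing to continuous $L$-duals, we get
\[
\Lambda_\CB[1/p]=\Hom_L(\bfn,L)\cong\bfm\otimes_R\rho\otimes_R\check R .
\]
So $\Lambda_\CB$ is a stable lattice in the right-hand side, and Proposition \ref{prop:dec}(2) reads
\[
\rH\cong\wh{\bigoplus_\CB}\ \bPi(\rho^\lambda_{\CB,M})'\otimes\rho^\lambda_{\CB,M}\otimes\check R^\lambda_{\CB,M}.
\]
Tensoring with $\JL_M^\lambda$ and summing over $M$ and $\lambda$ gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} R.~Bellovin, \emph{$p$-adic Hodge theory in rigid analytic families}, Algebra Number Theory \textbf{9} (2015); arXiv:1306.5685.

\bibitem{BB} L.~Berger and C.~Breuil, \emph{Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\Qp)$}, Ast\'erisque \textbf{330} (2010).

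\bibitem{BC} L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008).

\bibitem{Col} P.~Colmez, \emph{Repr\'esentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010).

\bibitem{CDNf} P.~Colmez, G.~Dospinescu and W.~Nizio{\l}, \emph{Factorisation de la cohomologie \'etale $p$-adique de la tour de Drinfeld}, Forum Math. Pi \textbf{11} (2023); arXiv:2204.11214.

\bibitem{CDNk} P.~Colmez, G.~Dospinescu and W.~Nizio{\l}, \emph{Correspondance de Langlands locale $p$-adique et anneaux de Kisin}, Acta Arith. \textbf{208} (2023); arXiv:2204.11217.

\bibitem{CF} P.~Colmez and J.-M.~Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. \textbf{140} (2000).

\bibitem{Dos} G.~Dospinescu, \emph{Extensions de repr\'esentations de de Rham et vecteurs localement alg\'ebriques}, Compos. Math. \textbf{151} (2015); numbering of arXiv:1302.4567.

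\bibitem{Eme} M.~Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\GL_{2/\mathbb Q}$}, preprint (2011).

\bibitem{Hen} G.~Henniart, \emph{Sur l'unicit\'e des types pour $\GL_2$}, appendix to C.~Breuil and A.~M\'ezard, Duke Math. J. \textbf{115} (2002), 205--310.

\bibitem{dJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995).

\bibitem{Kis} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem{Kis2} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009).

\bibitem{Pas} V.~Pa\v sk\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES \textbf{118} (2013); arXiv:1005.2008.

\bibitem{PasBM} V.~Pa\v sk\=unas, \emph{On the Breuil--M\'ezard conjecture}, Duke Math. J. \textbf{164} (2015); arXiv:1209.5205.

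\bibitem{Roz} S.~Rozensztajn, \emph{On the locus of $2$-dimensional crystalline representations with a given reduction modulo $p$}, Algebra Number Theory \textbf{14} (2020); arXiv:1705.01060.

\bibitem{Va1} A.~Vanhaecke, \emph{Cohomologie de syst\`emes locaux $p$-adiques sur les rev\^etements du demi-plan de Drinfeld}, arXiv:2405.10048.

\bibitem{Va2} A.~Vanhaecke, \emph{Factorisation de la cohomologie de syst\`emes locaux $p$-adiques sur le demi-plan de Drinfeld}, arXiv:2510.24094.

\end{thebibliography}

\end{document}
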